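\documentclass{amsart}
\usepackage{amssymb,amsfonts,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Horseshoes at Every Large Scale in Cohen's Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Cohen's map $(x,y)\mapsto(y,\sqrt{1+y^2}-x)$ has positive topological entropy. More precisely, for every large $R$ it has a horseshoe at distance comparable to $R$ from the origin. The horseshoe comes from a periodic orbit whose invariant manifolds are exponentially close to each other. To separate them, we prove a splitting lemma that requires no evaluation of a Stokes constant, and verify its hypotheses by following complex orbits up to the branch points $\pm i$. No computer calculation is used.
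\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f(x)\coloneqq\sqrt{1+x^2}$. The recurrence
\[x_{n+1}+x_{n-1}=f(x_n)\]
defines an area-preserving, real-analytic diffeomorphism $F(x_0,x_1)=(x_1,x_2)$ of the plane, known as \emph{Cohen's map}. In computer pictures its orbits appear to fill out closed curves. H.~Cohen asked whether it is integrable, and Colin de Verdi\`ere passed the question to Moser (see \cite{RT}, \cite{CGM}). In this paper we show that $F$ is chaotic, and remains so arbitrarily far from the origin.

Three earlier results point away from integrability:
\begin{enumerate}
\item Rychlik--Torgerson proved that $F$ has no algebraic first integral \cite{RT};
\item Lowther located isolated periodic orbits, of periods $14$ and $23$ \cite{Low};
\item Cima--Gasull--Ma\~nosa proved that $F$ is not locally $C^6$-integrable at its fixed point \cite{CGM}.
\end{enumerate}
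None of these produces a horseshoe. They leave open the possibility that the separatrices of all hyperbolic orbits join up, as they do for the pendulum. To my knowledge, it was not known whether $F$ has positive entropy.

The usual ways of excluding this possibility do not apply directly. Ushiki proved that an automorphism of $\C^2$ has no saddle connection \cite{Ush}, but $f$ is branched at $\pm i$. Genericity theorems, such as the one for analytic billiards in \cite{BFLS}, say nothing about a single given map. Finally, Lazutkin \cite{Laz} and Gelfreich \cite{Gel} computed the exponentially small splitting for the standard map, using its explicit form. We borrow two ideas from them: holomorphic flow-box coordinates, and the passage to the semistandard map far out in the complex domain. In the present work, the distance from the origin plays the role of a parameter, and Ushiki's argument is applied to a limit of return maps of $F$.

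\subsection{Setup and Main Theorem}
We say that two analytic curves \emph{cross} if they have an isolated intersection point at which one passes from one side of the other to the opposite side. By $h_{top}(F)$ we mean the supremum of the topological entropies of $F$ on its compact invariant sets.

\begin{thm}[Main Theorem]\label{main}
There is a constant $C$ such that, for every sufficiently large $R$:
\begin{enumerate}
\item $F$ has a hyperbolic periodic point within distance $C$ of $(-R,0)$ whose stable and unstable manifolds cross;
\item the annulus $\{R/C\le\|z\|\le CR\}$ contains a compact invariant set on which some power of $F$ has the full two-shift as a factor.
\end{enumerate}
In particular $h_{top}(F)>0$, and $F$ has no nonconstant real-analytic first integral on the complement of any disk.
\end{thm}

\begin{rem}
The proof uses compactness, so it gives no numerical lower bound for $h_{top}(F)$. It also says nothing about the entropy of Lebesgue measure.
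\end{rem}

\subsection{Outline}
Far from the origin, $F^9$ is close to the identity. Section \ref{sec:compute} follows its real and complex orbits through one fundamental sector. In Section \ref{sec:split} we state the splitting lemma. Sections \ref{sec:return} and \ref{sec:res} construct a return map on a cylinder and select a resonance of it. In Section \ref{sec:apply} we check that the lemma applies at this resonance, and Section \ref{sec:end} concludes. The splitting lemma is proved in Appendix \ref{app:split}, and two auxiliary facts are proved in Appendix \ref{app:misc}.

\subsection{Notation}
\begin{itemize}
\item[--] $\|\cdot\|$ is the maximum norm on $\C^2$, or the associated operator norm.
\item[--] $f$ also denotes the principal branch of $\sqrt{1+x^2}$ on $\C\setminus\{iy : y\in\R,\ |y|\ge1\}$. The two omitted rays are the \emph{cuts}.
\item[--] $B\ge40$ is a large constant, fixed in Section \ref{sec:return}, and $R$ is large in terms of $B$.
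\item[--] A constant is \emph{absolute} if it depends on neither $B$ nor $R$. Other constants, including those implicit in $O(\cdot)$ and $\asymp$, may depend on $B$ but not on $R$.
\item[--] For a function $g(t,\rho)$ of period $1$ in $t$, we write $g=\sum_k g_k(\rho)e^{2\pi ikt}$.
\end{itemize}

\section{Computing $F^9$ near infinity}\label{sec:compute}

\subsection{Background}
If $f(x)$ is replaced by $|x|$, every solution of the recurrence has period nine \cite{Bro}. For $a,b>0$, one period reads
\[-a,\quad -b,\quad a+b,\quad a+2b,\quad b,\quad -a-b,\quad a,\quad 2a+b,\quad a+b.\]
From now on we use the coordinates $(a,b)\coloneqq(-x_0,-x_1)$, and we set
\[G\coloneqq F^9,\qquad V=(V_a,V_b)\coloneqq G-\mathrm{id}.\]

\subsection{Strategy}
We follow a $G$-orbit that starts near $(R,-B)$. It crosses the axis $b=0$ in $O(R)$ steps, and then crosses the positive quadrant in about $R^2$ steps. At the far edge, $F^5$ carries it back to the starting region. Only the first stage comes near the branch points of $f$.

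\subsection{Formulas for one step}
Call $(a,b)\in\C^2$ a \emph{quadrant point} if it lies within distance $B/4$ of a real point whose coordinates are at least $B-1$ and have sum in $[R/2,2R]$. Call it an \emph{axis point} if $|a-R|\le R/5$, $|b|\le2B$, and $b$ is at distance at least $2/R$ from the cuts.

When $\pm\Re x>0$ and $|x|$ is large, put $e(x)\coloneqq f(x)\mp x=\pm\frac1{2x}+O(|x|^{-3})$. Write $e_j=e(x_j)$, $\beta=x_4$, $\alpha=x_6$ and $G(a,b)=(a',b')$. The recurrence gives, successively,
\begin{align*}
x_2&=a+f(b), & x_3&=x_2+b+e_2,\\
\beta&=b+e_2+e_3, & x_5&=f(\beta)-f(b)-a-b-e_2,\\
\alpha&=a-f(\beta)+f(b)-e_3+e_5, & x_7&=f(\alpha)-x_5,\\
x_8&=x_7-\alpha+e_7, & a'&=\alpha-e_7-e_8,
\end{align*}
and $b'=x_8-f(a')$. At quadrant and axis points, the numbers $x_2,x_3,-x_5,x_7,x_8$ have real part at least $R/3$, so these formulas are valid. Hence
\begin{equation}\label{eq:V}
\begin{aligned}
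V_a&=-\big(f(\beta)-f(b)\big)-e_3+e_5-e_7-e_8,\\
V_b&=\big(f(\alpha)-f(a')\big)+e_2+e_3-e_5+e_7.
\end{aligned}
\end{equation}
Define
\[H(a,b)\coloneqq\tfrac12\log\big((a+b)(a+2b)(2a+b)\big),\qquad X\coloneqq(-\partial_bH,\partial_aH).\]

\begin{lem}\label{lem:step}
There is an absolute constant $C$ such that the following hold.
\begin{enumerate}
\item At quadrant points, $F^5(a,b)=(a+b,-a)+O(1/R)$, and
\[\|V-X\|\le C\Big(\frac1{R^2}+\frac{|a|^{-2}+|b|^{-2}}R\Big),\qquad \|DV\|\le C\Big(\frac1{R^2}+\frac{|a|^{-3}+|b|^{-3}}R\Big).\]
\item At axis points, up to errors $O(R^{-2})$,
\[\beta-b=\frac1a,\qquad V_b=\frac3{2a},\qquad V_a=-\big(f(\beta)-f(b)\big)-\frac3{4a}.\]
\item At axis points with $\Re b\le-B/3$, we have $\|V\|\le C/R$ and $\|DV\|\le C/(B^3R)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $f(\beta)-f(b)=\mu(e_2+e_3)$ and $f(\alpha)-f(a')=\nu(e_7+e_8)$, where $\mu$ and $\nu$ are the averages of $f'$ over the corresponding segments. For $\pm\Re x\ge2$ we have $|f'(x)|\le2$, $f'(x)=\pm1+O(|x|^{-2})$ and $f''(x)=O(|x|^{-3})$.

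At a quadrant point, $\mu=1+O(|b|^{-2})$ and $\nu=1+O(|a|^{-2})$. Up to $O(R^{-2})$,
\[e_2=e_5=e_8=\frac1{2(a+b)},\qquad e_3=\frac1{2(a+2b)},\qquad e_7=\frac1{2(2a+b)}.\]
Substituting in \eqref{eq:V} gives the estimate for $V-X$. The estimate for $F^5(a,b)=(-x_5,-\alpha)$ is read off from the formulas above. Since $|f'|\le2$ at every $x_j$, the differentials $dx_j$ are bounded. Thus $de_j=O(R^{-2})$, $d\mu=O(|b|^{-3})$ and $d\nu=O(|a|^{-3})$, which bounds $DV$. All the constants in this paragraph are absolute, and the same bounds prove (3).

At an axis point, $f(b)$ and $f(\beta)$ are $O(1)$. So, up to $O(R^{-2})$, we have $\nu=1$, $e_2=e_3=e_5=e_8=\frac1{2a}$ and $e_7=\frac1{4a}$. This gives (2).
\end{proof}

\subsection{Crossing the quadrant}

\begin{lem}\label{lem:quad}
There are absolute constants $c_0>0$ and $\Lambda\ge1$ such that the following holds when $B$ is large. Let $z=(a_0,b_0)$ be real, with $a_0=R+O(1)$ and $|b_0-B|\le1$. Write $G^nz=(a_n,b_n)$, and let $n_2$ be the first $n$ with $a_n\le B$. Then:
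\begin{enumerate}
\item $n_2=c_0R^2+O(R)$, $a_{n_2}=B+O(1/R)$ and $b_{n_2}=R+O(1)$;
\item $G^{n_2}$ extends holomorphically to the ball of radius $B/(4\Lambda)$ about $z$. It is $\Lambda$-Lipschitz there, and its values are quadrant points.
\end{enumerate}
\end{lem}

\begin{proof}
As long as $n\le n_2$ and $R/2\le a_n+b_n\le2R$, Lemma \ref{lem:step}(1) shows that $a_n$ decreases and $b_n$ increases. Both change by amounts between two absolute multiples of $1/R$. So there are at most $CR^2$ such steps, and $\sum_n(a_n^{-2}+b_n^{-2})\le CR$, with $C$ absolute.

Since $dH(X)=0$, one step changes $H$ by $O(R^{-3}+R^{-2}(a_n^{-2}+b_n^{-2}))$. The total change is therefore $O(1/R)$. In the quadrant, $e^{2H}/(a+b)^3\in[2,9/4]$, so $a_n+b_n$ stays in $[R/2,2R]$ up to time $n_2$. As $H(R,0)=H(0,R)$, we also get $b_{n_2}=R+O(1)$.

Let $\Theta(a,b)$ be the time taken by the flow of $X$ to reach $(a,b)$ from the edge $b=0$. This function is smooth on the closed quadrant minus the origin, is homogeneous of degree two, and satisfies $d\Theta(X)=1$. One step changes $\Theta$ by $1+O(R^{-1}+a_n^{-2}+b_n^{-2})$. Summing gives (1), with $c_0=\Theta(0,1)$.

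Finally, the suprema of $\|DV\|$ over the balls of radius $B/4$ about the points $G^nz$ have an absolutely bounded sum. Let $\Lambda$ be the exponential of that bound. Then (2) follows by induction on $n$.
\end{proof}

\subsection{Crossing the axis}
For $\Im\sigma<0$, define, using principal square roots,
\[k(\sigma)\coloneqq\big(i(\sigma+\tfrac23)\big)^{1/2}-\tfrac13(i\sigma)^{1/2}-\tfrac23\big(i(\sigma+1)\big)^{1/2},\qquad \mathcal K(\sigma)\coloneqq\sum_{j\in\Z}k(\sigma+j).\]
The sum converges because $k(\sigma)=O(|\sigma|^{-3/2})$.

\begin{lem}\label{lem:axis}
Let $s\coloneqq\frac3{2R}$ and $n_1\coloneqq\lfloor2B/s\rfloor$. Given a constant $K$, there is a constant $A$ with the following property. Suppose that
\[|a_0-R|\le K,\qquad|\Re b_0+B|\le\tfrac12,\qquad|\Im b_0|\le1-A/R.\]
Then $(a_n,b_n)=G^n(a_0,b_0)$ is an axis point for $0\le n\le n_1$, and:
\begin{enumerate}
\item $a_n=R+O(1)$, $b_{n+1}-b_n=s+O(R^{-2})$, and $b_n=b_0+ns+O(1/R)$;
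\item there is a quantity $D=O(R^{-1/2})$, defined in the proof, such that
\[a_{n_1}=a_0-\tfrac23\big(f(b_{n_1})-f(b_0)\big)-\tfrac12n_1s-D+O(1/R);\]
\item if $R\to\infty$ along a sequence of such orbits, and $(b_{n_0}-i)/s\to\sigma$ for some choice of indices $n_0$, then $\Im\sigma<0$ and $D/\sqrt{2s}\to\mathcal K(\sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
We show by induction that $|a_n-R|\le C_2$ and $|b_n-b_0-ns|\le C_1/R$. The constants are chosen in the order $C_2$, $C_1$, $A$. Let $n_*$ be the integer nearest to $-\Re b_0/s$. If $A\ge2C_1+10$, the inductive hypothesis puts the disk of radius $2/R$ about $b_n$ inside the strip $|\Im x|<1$, at distance at least
\[d_n\coloneqq c(1+|n-n_*|)/R\]
from $\pm i$, with $c$ absolute. On this disk $f'=O(d_n^{-1/2})$ and $f''=O(d_n^{-3/2})$. By Lemma \ref{lem:step}(2),
\[a_{n+1}-a_n=O\big(R^{-1/2}(1+|n-n_*|)^{-1/2}\big).\]
These increments have sum $O(1)$, independently of $C_1$ and $C_2$. This fixes $C_2$. Then $b_{n+1}-b_n=s+O(R^{-2})$, which fixes $C_1$ and proves (1).

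Let $\beta_n$ be the value of $\beta$ at $(a_n,b_n)$, and set
\[D_n\coloneqq f(\beta_n)-\tfrac13f(b_n)-\tfrac23f(b_{n+1}),\qquad D\coloneqq\sum_{n<n_1}D_n.\]
Since $\beta_n=\frac13b_n+\frac23b_{n+1}+O(R^{-2})$, Taylor's theorem gives
\begin{equation}\label{eq:Dn}
D_n=O(R^{-2}d_n^{-3/2})=O\big(R^{-1/2}(1+|n-n_*|)^{-3/2}\big).
\end{equation}
Moreover $a_{n+1}-a_n=-\frac23(f(b_{n+1})-f(b_n))-\frac s2-D_n+O(R^{-2})$. Summing over $n$ proves (2).

For (3), the bound $|\Im b_n|\le1-10/R$ gives $\Im\sigma<0$. For each fixed $j$,
\[b_{n_0+j}=i+s(\sigma+j)+o(s),\qquad\beta_{n_0+j}=i+s(\sigma+j+\tfrac23)+o(s).\]
Also $f(i+sw)=\sqrt{2s}\,(iw)^{1/2}(1+O(s|w|))$ when $\Im w<0$. Thus $D_{n_0+j}/\sqrt{2s}\to k(\sigma+j)$, and \eqref{eq:Dn} allows us to sum over $j$.
\end{proof}

\section{Bounding $h_{top}(F)$}

\subsection{Strategy}
We will obtain entropy from the following theorem of Burns--Weiss.

\begin{thm}[\cite{BW}]\label{BW}
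Suppose that the stable and unstable manifolds of a hyperbolic periodic point of a surface diffeomorphism cross. Then there is a compact invariant set on which some power of the map has the full two-shift as a factor.
\end{thm}

Their construction is local. For a crossing at an isolated point, it takes place in an arbitrarily small neighborhood of the closure of the orbit of that point.

The periodic point will be a fixed point of a return map to the region near $(R,-B)$. This return map has twist of order $R$. On real points it differs from an integrable map by an exponentially small kick, but near the branch point the kick grows to size $R^{-1/2}$. The product $R\cdot R^{-1/2}$ is large. Consequently the kick begins to affect complex orbits while they are still far from the branch point, measured in steps of $G$. There only its first harmonic matters, and that harmonic is an entire function.

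\subsection{A splitting lemma}\label{sec:split}
An area-preserving embedding of an annulus in a cylinder is \emph{exact} if the signed area between any essential closed curve and its image is zero.

\begin{lem}\label{lem:split}
There is $\eta>0$ with the following property. Let $0<\eps<\eta$ and $L\coloneqq\log(1/\eps)$. Let $P$ be a holomorphic map from $\{|\Im\theta|<L,\ |y|<1\}$ to $\C^2$ that commutes with $(\theta,y)\mapsto(\theta+2\pi,y)$. Assume that:
\begin{enumerate}
\item $P(\theta,y)=(\theta+y+\eps\sin\theta+r_2,\ y+\eps\sin\theta+r_1)$, where
\[|r_1|\le\eta\,\eps e^{|\Im\theta|},\qquad|r_2|\le\eta\big(|y|+\eps e^{|\Im\theta|}\big);\]
\item $P$ is real on real points, and induces on $(\R/2\pi\Z)\times(-1,1)$ an exact area-preserving embedding for some smooth area form.
\end{enumerate}
Then $P$ has a real hyperbolic fixed point $p$ with $\|p\|<1$ such that $W^u(p)$ crosses $W^s(p+(2\pi,0))$ or $W^s(p-(2\pi,0))$. The orbit of the crossing point stays in $\{|\theta|<8,\ |y|<1\}$.
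\end{lem}

The error terms are arbitrary, and may be far larger than the splitting itself. The point is that they are small up to the height $L$, where $\eps\sin\theta$ has size one. The proof is in Appendix \ref{app:split}.

\subsection{Where to look for periodic orbits}\label{sec:return}
We first construct coordinates in which $G$ is exactly a translation. Let
\begin{align*}
\Pi&\coloneqq\{(t,\rho):|\Re t|,|\Im t|<BR/10,\ |\rho-R|<R/20\},\\
W&\coloneqq\{(a,b):|a-R|\le R/40,\ |b+B|\le B/8\}.
\end{align*}

\begin{lem}\label{lem:box}
If $B$ is large, there is an injective holomorphic map $\Psi:\Pi\to\C^2$, real on real points and with $W\subset\Psi(\Pi)$, such that $\Psi(t+1,\rho)=G(\Psi(t,\rho))$. Writing $\Psi=(a,b)$, we have:
\begin{enumerate}
\item $a=\rho+O(1)$ and $b=-B+\frac{3t}{2\rho}+O(1/R)$;
\item $|a-\rho|\le K_0$ for $|t|\le R$, with $K_0$ absolute;
\item $\partial_t\Psi=O(1/R)$ and $\partial_\rho\Psi=O(1)$, while the inverse satisfies $dt=O(R)$ and $d\rho=O(1)$;
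\item $db\wedge da=J\,dt\wedge d\rho$, where $J=\frac3{2\rho}(1+O(1/R))$ has period $1$ in $t$.
\end{enumerate}
\end{lem}

\begin{proof}
We work on the domain twice as large: $|\rho-R|<R/10$, and $t$ in the square of half-width $m=BR/5$. Let $\mathcal S$ be the operator of Lemma \ref{lem:diff} for this square, and put $z_\rho=(\rho,-B)$. We look for $\Psi=z_\rho+tV(z_\rho)+u$, where
\[u=\mathcal S\big[V(\Psi)-V(z_\rho)\big].\]
Any solution satisfies $\Psi(t+1,\rho)-\Psi(t,\rho)=V(\Psi(t,\rho))$.

If $\|u\|\le1$, then $\|\Psi-z_\rho\|\le CB$ with $C$ absolute, and $\Psi$ takes values in the convex set $\{|a-R|\le R/5,\ |b+B|\le0.6B\}$. By Lemma \ref{lem:step}(3), the right side of the equation has norm at most $C/B$, and its Lipschitz constant in $u$ is at most $C/B^2$. For large $B$ we obtain a unique solution with $\|u\|\le1$. It is holomorphic in $(t,\rho)$ and real on real points.

Lemma \ref{lem:step}(2) gives $V_b(\Psi)-V_b(z_\rho)=O(R^{-2})$, so the second component of $u$ is $O(1/R)$. This proves (1) and (2). In the variables $t/R$, $\rho/R$, $a/R$, $b$, the map $\Psi$ converges uniformly as $R\to\infty$ to the injective map $(t,\rho)\mapsto(\rho,-B+3t/(2\rho))$. Hence, for large $R$, it is injective on $\Pi$ and its image contains $W$. Cauchy's estimates on $\Pi$ give
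\[\partial_ta=O(1/R),\quad\partial_\rho a=1+O(1/R),\quad\partial_tb=\tfrac3{2\rho}+O(R^{-2}),\quad\partial_\rho b=O(1/R).\]
These imply (3) and the formula in (4). The function $J$ is periodic because $G$ preserves area.
\end{proof}

Now let $r$ be real with $|r-R|\le R/100$. We apply Section \ref{sec:compute} with $r$ in place of $R$, so $s=3/(2r)$. All estimates are uniform in $r$. Let
\[\ell\coloneqq\tfrac23r-A_1,\qquad Z\coloneqq\{|\Re t|\le2,\ |\Im t|\le\ell,\ |\rho-r|\le1\}.\]
On $Z$ we have $b_0=-B+st+O(1/R)$. So, if the constant $A_1$ is large, Lemma \ref{lem:axis} applies to $\Psi(t,\rho)$ with $K=K_0+1$. Write $z(t,\rho)\coloneqq G^{n_1}\Psi(t,\rho)$.

The real parts of $b_0$ and $b_{n_1}$ are close to $-B$ and $B$, where $|f'|\le2$. Therefore Lemma \ref{lem:axis}(1),(2) give an \emph{absolute} constant $M$ such that
\[\|z(t,\rho)-z(0,r)\|\le M\quad\text{on }Z.\]
We now fix $B\ge32\Lambda(M+2)$, large enough for the preceding lemmas.

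Apply Lemma \ref{lem:quad} to the real point $z(0,r)$. By that lemma and Lemma \ref{lem:step}(1), $F^5G^{n_2}$ maps the ball of radius $M+2$ about $z(0,r)$ into $W$, with bounded derivative. Set $N\coloneqq n_1+n_2$, and define holomorphic functions $\tau,\kappa$ on $Z$ by
\[F^5G^N\Psi(t,\rho)=\Psi\big(t+\tau(t,\rho),\ \rho+\kappa(t,\rho)\big).\]
They have period $1$ in $t$, because $F$ commutes with $G$. Also $\tau=O(R)$ and $\kappa=O(1)$.

\begin{prop}\label{prop:fourier}
There are constants $c,C>0$ such that:
\begin{enumerate}
\item for $k\ne0$ and $|\rho-r|\le1$,
\[|\kappa_k(\rho)|\le CR^{-1/2}e^{-2\pi|k|\ell},\qquad|\tau_k(\rho)|\le CR^{1/2}e^{-2\pi|k|\ell};\]
\item $|\kappa_1(r)|\ge cR^{-1/2}e^{-2\pi\ell}$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\rho$, and suppose that $t-t'=O(1)$. By Lemmas \ref{lem:axis} and \ref{lem:box}(3),
\begin{equation}\label{eq:dz}
z(t,\rho)-z(t',\rho)=\big(D(t')-D(t),\,0\big)+O(1/R).
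\end{equation}
In particular this difference is $O(R^{-1/2})$. So $\kappa$ oscillates by $O(R^{-1/2})$, and $\tau$ by $O(R^{1/2})$, along each of the lines $\Im t=\pm\ell$. Computing the Fourier coefficients on these lines proves (1).

For (2), take $\rho=r$ and write $t=i\ell+w$. Let $E$ be the $\rho$-coordinate of $F^5G^{n_2}$, a holomorphic function on the ball of radius $M+2$ about $z(0,r)$. Then $r+\kappa(t,r)=E(z(t,r))$. Put $z_*\coloneqq z(i\ell-i,r)$.

\begin{claim}\label{claim:grad}
$|\partial_aE(z_*)|\asymp1$.
\end{claim}

Indeed, $E-r=O(1)$, so the first and second derivatives of $E$ are bounded near $z_*$. The derivative of $F^5G^{n_2}$ is bounded and has determinant one. Also $\|d\rho\|$ is bounded below, since $\partial_\rho\Psi=O(1)$. Hence $\|dE(z_*)\|\asymp1$. By periodicity $E(Gz_*)=E(z_*)$, so $dE(z_*)$ takes the value $O(R^{-2})$ on the vector $V(z_*)=(O(1/R),\,s+O(R^{-2}))$. Thus $|\partial_bE|\le C|\partial_aE|+O(1/R)$ at $z_*$, and the claim follows.

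By \eqref{eq:dz} and Taylor's theorem, for bounded $w$,
\begin{equation}\label{eq:kappaD}
\kappa(i\ell+w,r)=\text{const}-\partial_aE(z_*)\,D(i\ell+w)+O(1/R).
\end{equation}
Let $n_0$ be the integer nearest to $B/s$, and write $(b_{n_0}-i)/s=w+q(w)$. By Lemma \ref{lem:axis}(1), $q$ is holomorphic and $O(1)$ on the whole range $-\ell\le\Im w\le0$, and $q(w+1)-q(w)=O(1/R)$.

Suppose that (2) fails, so that $R^{1/2}e^{2\pi\ell}\kappa_1(r)\to0$ along a sequence $R\to\infty$. After passing to a subsequence, $q$ converges to a bounded periodic holomorphic function $q_\infty$ on the lower half-plane. This function has a limit $q_*$ as $\Im w\to-\infty$. By \eqref{eq:kappaD}, Claim \ref{claim:grad} and Lemma \ref{lem:axis}(3), after a further extraction and up to additive constants,
\[R^{1/2}\kappa(i\ell+w,r)\longrightarrow c'\,\mathcal K\big(w+q_\infty(w)\big),\qquad c'\ne0,\]
with locally bounded convergence. The coefficient of $e^{-2\pi iw}$ on the left is $R^{1/2}e^{2\pi\ell}\kappa_{-1}(r)$. It tends to zero, because $\kappa_{-1}(r)=\overline{\kappa_1(r)}$. On the right, the coefficient is $c'\mathcal K_1e^{-2\pi iq_*}$, where $\mathcal K_1\ne0$ is computed in Lemma \ref{lem:K}. This is a contradiction.
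\end{proof}

\subsection{A specific resonance}\label{sec:res}
Increasing $N$ by one increases $\tau$ by one. So $T\coloneqq\tau_0-N$ does not depend on the choice of $N$, as long as the real orbit ends its first passage through the quadrant in $F^{-5}(W)$. (Between two such choices of $N$, the orbit stays in this set by monotonicity.) Thus $T$ is a single real-analytic function on $|r-R|\le R/100$. By Lemma \ref{lem:quad}(1) and Cauchy's estimates for $\tau_0$,
\[T(r)=-c_0r^2+O(R),\qquad T'(r)=O(R),\qquad T''(r)=O(R).\]

If $C_3$ is a large constant, then $T(R+C_3)-T(R)\le-c_0C_3R$. So $T'\le-c_0R$ somewhere in $[R,R+C_3]$. By the bound on $T''$, we have $T'\le-c_0R/2$ on an interval of length $\asymp1$ about that point. We may therefore fix $r$ such that
\[r=R+O(1),\qquad T(r)\in\Z,\qquad|T'(r)|\asymp R.\]
Replace $N$ by $-T(r)$. This subtracts the integer $\tau_0(r)$ from $\tau$, and changes nothing else. From now on $\tau_0(r)=0$, and we let
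\[P\coloneqq F^5G^N=F^{9N+5}.\]

\subsection{Applying the splitting lemma}\label{sec:apply}
\subsubsection{Exactness}
Let $I(t,\rho)\coloneqq\int_r^\rho J(t,\rho')\,d\rho'$. Then $-I\,dt$ is a $G$-invariant primitive of the area form $db\wedge da$.

\begin{claim}\label{claim:exact}
For real $\rho$ near $r$, the path $\gamma(t)=\Psi(t,\rho)$, $0\le t\le1$, satisfies $\int_{P\gamma}I\,dt=\int_\gamma I\,dt$.
\end{claim}

\begin{proof}
Let $\lambda$ be a primitive of the area form on $\R^2$, and write $F^*\lambda-\lambda=dS$. Let $S_G$ and $S_P$ be the Birkhoff sums of $S$ of lengths $9$ and $9N+5$. On the real part of $\Psi(\Pi)$ we can write $\lambda+I\,dt=dS_0$. The function $S_0\circ G-S_0-S_G$ has zero differential, so it is constant. With $z=\gamma(0)$, it follows that
\[\int_{P\gamma}I\,dt-\int_\gamma I\,dt=\big(S_G(Pz)-S_G(z)\big)-\big(S_P(Gz)-S_P(z)\big).\]
This vanishes, since $S_P+S_G\circ P$ and $S_G+S_P\circ G$ are the same Birkhoff sum.
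\end{proof}

So $P$ is exact on the cylinder $t\in\R/\Z$. By analytic continuation, the identity
\[\int_0^1\Big(I(t+\tau,\rho+\kappa)(1+\partial_t\tau)-I(t,\rho)\Big)dt=0\]
also holds for complex $\rho=r+O(1/R)$. For such $\rho$ and real $t$, the function $\tau$ is bounded.

Since $J$ is periodic and bounded for $|\Im t|<4R$, we may replace $I$ by its mean $I_0$ in this identity, at the cost of an error $O(e^{-8\pi R})$. Now expand $I_0$ at $\rho+\kappa_0$. The terms that are linear in $\kappa-\kappa_0$ and $\partial_t\tau$ have mean zero. By Proposition \ref{prop:fourier}(1), the remaining terms are $O(R^{-1}e^{-4\pi\ell})$. As $I_0'=\frac3{2r}(1+O(1/R))$ within bounded distance of $r$, we conclude that
\begin{equation}\label{eq:k0}
\kappa_0(\rho)=O(e^{-4\pi\ell})\qquad\text{for }\rho=r+O(1/R).
\end{equation}

\subsubsection{Rescaling}
Put
\[y\coloneqq2\pi T'(r)(\rho-r),\qquad\theta\coloneqq2\pi t+\theta_0,\qquad\eps\coloneqq4\pi|T'(r)\kappa_1(r)|,\]
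where $\theta_0\in[0,2\pi)$ is chosen so that the first harmonics of $2\pi T'(r)\kappa(t,r)$ add up to $\eps\sin\theta$. By Proposition \ref{prop:fourier},
\[\eps\asymp R^{1/2}e^{-2\pi\ell},\qquad L\coloneqq\log(1/\eps)=2\pi\ell-\tfrac12\log R+O(1).\]
Consider the domain $|\Im\theta|<L$, $|y|<1$, and write $v=\Im\theta$. On this domain $\rho=r+O(1/R)$. We compare the various terms in $2\pi T'(r)\kappa$ with $\eps e^{|v|}$:
\begin{itemize}
\item[--] the harmonics with $|k|\ge2$ are smaller by a factor $O(e^{|v|-2\pi\ell})=O(R^{-1/2})$;
\item[--] replacing $\kappa_{\pm1}(\rho)$ by $\kappa_{\pm1}(r)$ causes a relative error $O(1/R)$;
\item[--] the mean is $O(\eps^2)$, by \eqref{eq:k0}.
\end{itemize}
The first two estimates also apply to $2\pi\tau$. Writing $P(\theta,y)=(\tilde\theta,\tilde y)$, we obtain
\begin{align*}
\tilde y&=y+\eps\sin\theta+O(R^{-1/2}\eps e^{|v|}),\\
\tilde\theta&=\theta+y+\eps\big(\xi e^{-i\theta}+\bar\xi e^{i\theta}\big)+O\big(|y|/R+R^{-1/2}\eps e^{|v|}\big)
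\end{align*}
for some constant $\xi=O(1)$.

To identify $\xi$, evaluate $\det DP$ at $(\theta,y)=(i(L-1),0)$. By Cauchy's estimates it equals $1-(i\xi+\frac12)e^{-1}+o(1)$. By Lemma \ref{lem:box}(4) and the invariance of area, it equals $1+O(1/R)$. Hence $\xi\to i/2$ as $R\to\infty$, which is the coefficient of $e^{-i\theta}$ in $\sin\theta$. Thus, for large $R$, the map $P$ satisfies the hypotheses of Lemma \ref{lem:split}.

\subsection{Proof of the main theorem}\label{sec:end}
Lemma \ref{lem:split} gives a hyperbolic fixed point $p$ of $P=F^{9N+5}$ with $t=O(1)$ and $\rho=R+O(1)$. In the original coordinates, $p$ is within bounded distance of $(-R,0)$. Translation of $\theta$ by $2\pi$ is the map $G$. So $W^u(p)$ crosses $W^s(G^{\pm1}p)$ for one choice of sign. Applying powers of $G$, we see that $W^u(G^{\pm j}p)$ crosses $W^s(G^{\pm(j+1)}p)$ for all $j\geq 0$. This chain closes up, because $G^{9N+5}p=p$.

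If an arc crosses the stable manifold of a saddle, then its iterates contain subarcs that converge uniformly to any given compact piece of the unstable manifold. Using this along the chain, we find that $W^u(p)$ crosses $W^s(p)$. The orbit of the crossing point can be kept in an arbitrarily small neighborhood of the chain. This proves (1).

By Section \ref{sec:compute}, every point on the $F$-orbits in the chain has norm $\asymp R$. So Theorem \ref{BW} gives (2), and hence $h_{top}(F)>0$.

Finally, suppose that $F$ has an analytic first integral outside a disk, and take $R$ large. The level set through $p$ contains infinitely many distinct arcs of $W^u(p)$ that accumulate on the local unstable manifold. The integral is therefore constant along each short transversal to that manifold, and so it is constant. \qed

\appendix

\section{Proof of the splitting lemma}\label{app:split}

It suffices to consider a sequence of maps satisfying the hypotheses with $\eps,\eta\to0$, and to prove the conclusion along a subsequence. In this appendix, all implicit constants are absolute. Write $\theta=u+iv$ and $P(\theta,y)=(\tilde\theta,\tilde y)$.

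\medskip\noindent{\bf Step 1: Normalization.}
With $y=\eps Y$, the fixed point equations are an $O(\eta)$ perturbation of $\sin\theta=Y+\sin\theta=0$. So there is a real fixed point with $\theta=O(\eta)$ and $y=O(\eta\eps)$. Translate it to the origin. This multiplies $\eta$ by a constant and shrinks the domain slightly. Now $r_1$ and $r_2$ vanish at the origin, so for $|\theta|\le2$ and $|y|\le\frac12$, Cauchy's estimates give
\[r_1=O\big(\eta\eps(|\theta|+|y|)\big),\qquad r_2=O\big(\eta(\eps|\theta|+|y|)\big).\]

Define
\[\phi_0(\theta)\coloneqq2\sqrt\eps\sin(\theta/2),\qquad\omega\coloneqq\sqrt\eps\cosh(v/2).\]
The graph of $\phi_0$ is the separatrix of the pendulum. We have $\phi_0\phi_0'=\eps\sin\theta$, $|\phi_0|\le2\omega$ and $|\phi_0'|\le\omega$. Also
\[\Re\phi_0=2\omega\sin(u/2),\qquad\Re\phi_0'=\omega\cos(u/2).\]
Fix a small constant $\delta>0$. Then choose a constant $A_0$ such that, far enough along the sequence, $\eta+\omega\le\delta^2$ whenever $|v|\le L-A_0+1$.

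Suppose that $|u|\le3\pi/2$, $|v|\le L-A_0+1$ and $|y|\le4|\phi_0(\theta)|$. If $|\theta|\ge1$, then $\eps e^{|v|}\asymp\omega|\phi_0|$. If $|\theta|\le1$, then $\eps|\theta|\asymp\omega|\phi_0|$. In both cases $r_1=O(\eta\omega|\phi_0|)$ and $r_2=O(\eta|\phi_0|)$, so
\begin{equation}\label{eq:flowlike}
\tilde\theta=\theta+y+O(\delta^2|\phi_0|),\qquad\tilde y=y+\phi_0\phi_0'+O(\delta^2\omega|\phi_0|).
\end{equation}

Next let $\theta$ lie in the convex hexagon
\[U\coloneqq\{|u|<5\pi/4,\ |u|+|v|<L-A_0\},\]
and let $|y|\le2|\phi_0|$. A preimage $(\theta_-,y_-)$ of $(\theta,y)$ is a solution of
\[\theta_-=\theta-y-(r_2-r_1)(\theta_-,y_-),\qquad y_-=y-\eps\sin\theta_--r_1(\theta_-,y_-).\]
The right side is a contraction on the ball of radius $1/4$ about $(\theta-y,y)$, and it moves the center by $O(\delta^2|\phi_0|)$. So $P^{-1}$ is defined and holomorphic at these points. Substituting the solution back into the equations shows that $\iota P^{-1}\iota$ also satisfies \eqref{eq:flowlike}, where $\iota(\theta,y)\coloneqq(\theta,-y)$.

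\medskip\noindent{\bf Step 2: The invariant manifolds are graphs over $U$.}
Let $\mathcal C$ be the set of functions $\phi=\phi_0(1+\psi)$, where $\psi$ is holomorphic on $U$, real on the real axis, and satisfies $|\psi|\le\delta e^{u^2}$. This set is convex, and compact for locally uniform convergence.

\begin{claim}
If $\phi\in\mathcal C$, then the part of $P(\operatorname{graph}\phi)$ lying over $U$ is the graph of an element of $\mathcal C$.
\end{claim}

On the graph of $\phi$ we have $\tilde\theta=h(\theta)=\theta+\phi_0(1+O(\delta))$. The vector $\phi_0$ points out of $U$ along the boundary, at an angle bounded away from zero. Indeed, on the side $u=5\pi/4$ we have $\Re\phi_0\ge\omega$. On the upper slanted side with $u\ge0$, where $v$ is large,
\[\Re\phi_0+\Im\phi_0=2\omega\big(\sin(u/2)+\cos(u/2)\tanh(v/2)\big)\ge\omega.\]
The other sides are symmetric, and the same bounds hold for slightly smaller dilates of $U$. By convexity, the straight homotopy from the identity to $h$ keeps the boundary of such a dilate outside its interior. By the argument principle, every point of $U$ has exactly one $h$-preimage in $U$. So the image over $U$ is a holomorphic graph.

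Write $\tilde y=\phi_0(\tilde\theta)(1+\tilde\psi)$. From \eqref{eq:flowlike} and Taylor's theorem,
\[\phi_0(\tilde\theta)=\phi_0\big(1+\phi_0'(1+\psi)+O(\delta^2\omega)\big),\qquad\tilde y=\phi_0\big(1+\psi+\phi_0'+O(\delta^2\omega)\big).\]
Dividing, we get $\tilde\psi=\psi(1-2\phi_0')+O(\delta^2\omega)$. Moreover $\tilde u\coloneqq\Re\tilde\theta$ satisfies $\tilde u^2=u^2+4\omega u\sin(u/2)+O(\delta\omega)$. Therefore
\[|\tilde\psi|\le\delta e^{\tilde u^2}\Big(1-\omega\big(2\cos(u/2)+4u\sin(u/2)\big)+O(\delta\omega)\Big).\]
The expression $2\cos(u/2)+4u\sin(u/2)$ is at least $1$ for $|u|\le5\pi/4$. This proves the claim when $\delta$ is small.

The resulting self-map of $\mathcal C$ is continuous. By the Schauder--Tychonoff theorem, it has a fixed point $\phi^u$. For this graph, $h^{-1}$ maps $U$ into itself, fixes $0$, and $h'(0)=1+\sqrt\eps(1+O(\delta))>1$. By the Schwarz lemma, all backward orbits on the graph converge to the origin.

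Applying the same argument to $\iota P^{-1}\iota$ gives a function $\phi^s=-\phi_0(1+O(\delta))$ on $U$ whose graph is contracted to the origin by $P$. Hence the origin is a saddle, and the two graphs are pieces of its unstable and stable manifolds.

\medskip\noindent{\bf Step 3: The graphs cannot match on both sides.}
Suppose that, for infinitely many maps in the sequence,
\[\phi^u(\theta)=\phi^s(\theta-2\pi)\ \text{ near }\pi,\qquad\phi^u(\theta)=\phi^s(\theta+2\pi)\ \text{ near }-\pi.\]
The overlaps $U\cap(U\pm2\pi)$ are convex. So the translates of $\phi^u$ and $\phi^s$ glue to a holomorphic function $\phi=\phi_0(1+O(\delta))$ of period $4\pi$ on the strip $|v|<L-A_0-4$. By analytic continuation, $\tilde y=\phi(\tilde\theta)$ at each point of its graph with $|v|<L-A_0-5$.

Use the coordinate $\zeta\coloneqq\sqrt\eps\,e^{-i\theta/2}$, in which
\[\phi_0=i(\zeta-\eps/\zeta),\qquad\eps\sin\theta=\tfrac i2(\zeta^2-\eps^2/\zeta^2).\]
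On the annulus $\sqrt\eps<|\zeta|<e^{-(A_0+5)/2}$ we have $\phi=O(|\zeta|)$. So a subsequence converges to a function $\phi_\infty$ that is holomorphic on a disk about $\zeta=0$, with $\phi_\infty(0)=0$ and $\phi_\infty'(0)=i+O(\delta)$. By hypothesis (1), the maps $P$ converge to the semistandard map
\[\Sigma(\zeta,y)=\big(\zeta e^{-i\tilde y/2},\,\tilde y\big),\qquad\tilde y=y+\tfrac i2\zeta^2,\]
which is an automorphism of $\C^2$. It preserves the germ $\Gamma$ of the graph of $\phi_\infty$ at the origin. On $\Gamma$ it acts by $\zeta\mapsto\zeta-\frac i2\phi_\infty'(0)\zeta^2+\cdots$, a parabolic germ.

We now use Ushiki's argument \cite{Ush}. The inverse of a repelling Fatou coordinate (see \cite[\S10]{Mil}) is an injective holomorphic map $g$ from a left half-plane into $\Gamma\setminus\{0\}$, with $g(w+1)=\Sigma(g(w))$. This relation extends $g$ to an injective holomorphic immersion $\C\to\C^2$. Its image omits the origin, since the origin is fixed by $\Sigma$.

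Let $\mathcal R$ be the Riemann surface formed by all germs of smooth curves in $\C^2$ obtained from $\Gamma$ by analytic continuation. Then $g$ lifts to an injective holomorphic map $\C\to\mathcal R$, which omits the germ at the origin. By uniformization, a connected Riemann surface that contains $\C$ as a proper open subset is the sphere. So the natural map $\mathcal R\to\C^2$ is constant, which is absurd.

\medskip\noindent{\bf Step 4: The graphs cross.}
By Step 3, we may assume that $d(\theta)\coloneqq\phi^u(\theta)-\phi^s(\theta-2\pi)$ is not identically zero on $(3\pi/4,5\pi/4)$. The case of $-\pi$ is symmetric. Suppose that $d$ does not change sign.

Let $\gamma$ be the closed curve on the real cylinder that follows the unstable graph from $0$ to $\pi$, moves vertically to the stable graph, and follows the latter to $2\pi$. Near $\theta=\pi$, the map $P$ preserves each graph and each side of it. It also moves the points between the graphs to the right, by at least $\sqrt\eps$. So $P(\gamma)-\gamma$ bounds the region that lies between the two graphs, to the right of the vertical segment and to the left of its image. All parts of this region carry the same orientation. Its area is positive, because the zeros of $d$ are isolated. This contradicts exactness.

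Therefore $d$ changes sign, and the two manifolds cross. The orbit of the crossing point lies on the two graphs. \qed

\section{Miscellaneous}\label{app:misc}

Operators of the following kind go back to Lazutkin; see \cite{Gel}.

\begin{lem}\label{lem:diff}
Let $m\ge2$ and $Q=\{|\Re t|,|\Im t|<m\}$. There is a linear operator $\mathcal S$ on the bounded holomorphic functions on $Q$, of norm at most $Cm$ with $C$ absolute, such that
\[\mathcal Sg(t+1)-\mathcal Sg(t)=g(t)\qquad\text{whenever }t,t+1\in Q.\]
It preserves the property of being real on the real axis.
\end{lem}

\begin{proof}
Fix a smooth function $\chi$ of $\Re t$, with values in $[0,1]$, equal to $0$ for $\Re t\le-1$ and to $1$ for $\Re t\ge1$. Put
\[u_0(t)\coloneqq\sum_{n\ge1}(\chi g)(t-n)-\sum_{n\ge0}\big((1-\chi)g\big)(t+n).\]
Only points of $Q$ contribute to these sums. The function $u_0$ solves the difference equation, and $|u_0|\le Cm\sup|g|$. Moreover $\bar\partial u_0=\sum_{n\in\Z}(g\,\bar\partial\chi)(t+n)$ is periodic and bounded by $C\sup|g|$. Let $u_1$ be its convolution with $\cot\pi t$ over the cylinder $\{|\Im t|<m\}/\Z$. Then $u_1$ is periodic, $\bar\partial u_1=\bar\partial u_0$, and $|u_1|\le Cm\sup|g|$. Take $\mathcal Sg\coloneqq u_0-u_1$.
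\end{proof}

\begin{lem}\label{lem:K}
As $\Im\sigma\to-\infty$, we have $\mathcal K(\sigma)=\mathrm{const}+\mathcal K_1e^{-2\pi i\sigma}+O(e^{4\pi\Im\sigma})$, where
\[\mathcal K_1=\frac{e^{-4\pi i/3}-1}{\sqrt{2\pi}\,\Gamma(-1/2)}\ne0.\]
\end{lem}

\begin{proof}
The function $\mathcal K$ is holomorphic, periodic and bounded for $\Im\sigma\le-1$. So it has an expansion of this form, with $\mathcal K_1=\int_{\Im\sigma=-2}k(\sigma)e^{2\pi i\sigma}\,d\sigma$. The branch cuts of $k$ run vertically upward from $-1$, $-2/3$ and $0$. Deform the contour to the two rays that leave $-\frac12-2i$ at angles $\pi/4$ and $3\pi/4$. On the new contour, the three terms of $k$ can be integrated separately. For $0\le c\le1$, Hankel's formula gives
\[\int\big(i(\sigma+c)\big)^{1/2}e^{2\pi i\sigma}\,d\sigma=\frac{e^{-2\pi ic}}{\sqrt{2\pi}\,\Gamma(-1/2)}.\]
Combining the cases $c=\frac23,0,1$ with weights $1,-\frac13,-\frac23$ proves the lemma.
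\end{proof}

\end{document}
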